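\documentclass[reqno,11pt]{article}
\usepackage[margin=2.5cm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Mod}[1]{\ (\textup{mod}\ #1)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\SL}{\mathrm{SL}_2(\Z)}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\smat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}

\title{Quadratic forms with prime leading coefficient\\ and ray class fields}
\author{Claude}
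\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be an imaginary quadratic field whose only units are $\pm1$, and let $N\geq1$. Eum, Koo and Shin realized the ray class group of $K$ modulo $N$ by $\pm\Gamma_1(N)$-classes of binary quadratic forms, and found how each class acts on special values of modular functions. We give a short proof of their theorem which uses neither ideles, nor Shimura's reciprocity law, nor the main theorems of complex multiplication. Every class contains forms with prime leading coefficient $p$, and for these the Galois action comes from raising a Fourier expansion to the $p$th power.
\end{abstract}

\section{Introduction}

Let $K\neq\Q(\sqrt{-1}),\,\Q(\sqrt{-3})$ be an imaginary quadratic field of discriminant $d_K$. Its ring of integers is the lattice $\OK=[\tau_K,\,1]$, where $\tau_K=(-b_K+\sqrt{d_K})/2$ and $b_K\in\{0,\,1\}$ has the parity of $d_K$. Classically, the $\SL$-classes of positive definite forms of discriminant $d_K$ describe both the ideal class group of $K$ and the Galois group of its Hilbert class field (\cite[\S\S7 and 11]{Cox}).

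To pass to a level $N\geq1$, let $\mathcal{Q}_N(d_K)$ consist of the primitive positive definite integral forms $Q=ax^2+bxy+cy^2$ of discriminant $d_K$ with $a$ prime to $N$. Let $\Gamma_1(N)$ be the group of matrices in $\SL$ with bottom row congruent to $(0,\,1)$ modulo $N$. A substitution $Q\mapsto Q^\gamma=Q\circ\gamma$ with $\gamma\in\pm\Gamma_1(N)$ does not change $a$ modulo $N$, so we may form the orbit set
\[
\mathrm{C}_N(d_K)=\mathcal{Q}_N(d_K)/\pm\Gamma_1(N).
\]
To $Q$ we attach a point of the upper half-plane $\mathbb{H}$, a lattice and a matrix:
\[
\omega_Q=\frac{-b+\sqrt{d_K}}{2a},\qquad
\fc_Q=[\omega_Q,\,1],\qquad
M_Q=\mat{a&(b-b_K)/2\\0&1}.
\]
Write $\mathrm{Cl}(\fn)$ and $K_\fn$ for the ray class group and the ray class field modulo $\fn=N\OK$. Write $\mathcal{F}_N$ for the field of modular functions of level $N$ with Fourier coefficients in $\Q(\zeta_N)$, where $\zeta_N=e^{2\pi\mathrm{i}/N}$. The usual action $h\mapsto h^\alpha$ of $\mathrm{GL}_2(\Z/N\Z)$ on $\mathcal{F}_N$ is recalled in Proposition \ref{field}. The following is the main result of Eum, Koo and Shin \cite[\S\S2--3]{EKS}, who write $h_\alpha$ for $h^\alpha$.

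\begin{theorem}\label{main}
\begin{enumerate}
\item[\textup{(i)}] The map $\phi_N:\mathrm{C}_N(d_K)\to\mathrm{Cl}(\fn)$, $[Q]\mapsto[\fc_Q]$, is a well-defined bijection. It thus makes $\mathrm{C}_N(d_K)$ an abelian group isomorphic to $\mathrm{Cl}(\fn)$.
\item[\textup{(ii)}] There is a group isomorphism $\mathrm{C}_N(d_K)\to\Gal(K_\fn/K)$ given by
\[
[Q]\mapsto\left(h(\tau_K)\mapsto h^{M_Q}(\omega_Q)~\big|~h\in\mathcal{F}_N~\textrm{is finite at}~\tau_K\right).
\]
\end{enumerate}
\end{theorem}

In \cite{EKS}, part (ii) is reached by attaching invariants of Fricke families to ray classes, proving that they are independent of all choices, and computing their conjugates with ideles. Two substantial theorems are quoted on the way: Shimura's reciprocity law, and the generation of $K_\fn$ by the values $h(\tau_K)$. The extensions to other groups, moduli and orders (\cite{JKS19}, \cite{EJKS}, \cite{JKSY}) likewise rest on Shimura's theory or on the transformation law of Fricke invariants. The recent papers \cite{KSY25} and \cite{KSY26} take the theorem from \cite{JKSY}.

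In this paper, we shall prove Theorem \ref{main} without either of the two quoted theorems. One change of basis shows that $\phi_N$ is well defined and injective, and forms with prime leading coefficient $p$ show that it is surjective (Theorem \ref{bijection}). For such a form $Q$, the formula in (ii) compares $h^{M_Q}(\omega_Q)$ with $h(\tau_K)^p$. We make this comparison on Fourier expansions, using a single auxiliary function (Lemma \ref{integral}), and then let $p$ vary while the class stays fixed (Proposition \ref{action}). The generation of $K_\fn$ comes out as a consequence (Theorem \ref{Galois}). Besides elementary properties of $\wp$, $\Delta$ and $j$, we quote only the theorems of Artin and Chebotarev (Proposition \ref{CFT}) and the structure of $\mathcal{F}_N$ (Proposition \ref{field}).

The tools are classical. Deducing Frobenius congruences from $q$-expansions and quotients of $\Delta$ is the method of Hasse \cite{Hasse} and Deuring \cite{Deuring} (see also \cite[Chapter 12]{Lang}). The use of infinitely many primes in one class, and of $\wp$ to separate ray classes, belongs to the same tradition. The closest earlier result to Proposition \ref{action} is Stark's reciprocity law in terms of prime ideals (\cite[Theorem 3]{Stark}), and related congruences of level $N$ are studied in \cite{JKS26}. The change of basis in \S2 is the familiar argument for $N=1$, and appears at higher level in \cite[\S2]{EJKS}. What we add is the reduction to prime leading coefficients, together with a shortcut in Hasse's method. Within one class the relevant quotient of $\Delta$ is a fixed nonzero constant times an explicit element of $K$. Hence we never need its prime factorization, nor the integrality of singular moduli.

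\section{Extended form classes as ray classes}

In this section, we shall prove Theorem \ref{main} (i). We first state what we use from class field theory.

\begin{proposition}\label{CFT}
\begin{enumerate}
\item[\textup{(i)}] The Artin symbol $\mathfrak{a}\mapsto(\mathfrak{a},\,K_\fn/K)$ induces an isomorphism of $\mathrm{Cl}(\fn)$ onto $\Gal(K_\fn/K)$.
\item[\textup{(ii)}] Let $E/K$ be a finite Galois extension and $\sigma\in\Gal(E/K)$. For infinitely many primes $p$ we have $p\OK=\fp\overline{\fp}$ with $\fp\neq\overline{\fp}$, where $\fp$ is unramified in $E$ and $\sigma$ is the Frobenius automorphism of some prime $\fP$ of $E$ above $\fp$.
\end{enumerate}
\end{proposition}
\begin{proof}
See \cite[Theorems 8.2, 8.6 and 8.17]{Cox}. For (ii), note that the primes of $K$ lying over non-split rational primes have Dirichlet density zero.
\end{proof}

For $Q=ax^2+bxy+cy^2\in\mathcal{Q}_N(d_K)$, the definitions give
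\begin{equation}\label{M}
M_Q\mat{\omega_Q\\1}=\mat{\tau_K\\1}.
\end{equation}
Thus $\OK=[a\omega_Q,\,1]$. As $a\omega_Q^2=-b\omega_Q-c$, the lattice $\fc_Q$ is a fractional ideal, and it contains $\OK$ with index $a$. So $\fc_Q^{-1}$ is an integral ideal of norm $a$, and in particular $\fc_Q$ is prime to $\fn$.

\begin{lemma}\label{basis}
For $Q,\,Q'\in\mathcal{Q}_N(d_K)$ the following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] $[Q]=[Q']$ in $\mathrm{C}_N(d_K)$.
\item[\textup{(ii)}] There are $\gamma\in\SL$ and $\lambda\in1+N\fc_Q$ such that
\begin{equation}\label{change}
\gamma\mat{\omega_Q\\1}=\lambda\mat{\omega_{Q'}\\1}.
\end{equation}
\item[\textup{(iii)}] $[\fc_Q]=[\fc_{Q'}]$ in $\mathrm{Cl}(\fn)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A form in $\mathcal{Q}_N(d_K)$ is determined by its point in $\mathbb{H}$, and $-I_2$ acts trivially. So (i) means that $\omega_{Q'}=\gamma(\omega_Q)$ for some $\gamma\in\Gamma_1(N)$. If $\gamma\in\SL$ has bottom row $(u,\,v)$, then (\ref{change}) says that $\omega_{Q'}=\gamma(\omega_Q)$ and $\lambda=u\omega_Q+v$. This $\lambda$ lies in $1+N\fc_Q$ exactly when $\gamma\in\Gamma_1(N)$. Hence (i) and (ii) are equivalent.

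Two equally oriented bases span the same lattice exactly when they differ by an element of $\SL$. So, for given $\lambda\in K^*$, equation (\ref{change}) has a solution $\gamma$ if and only if $\fc_Q=\lambda\fc_{Q'}$. In that case $\lambda-1\in\fc_Q$, and since $\fc_Q$ is prime to $\fn$, the condition $\lambda-1\in N\fc_Q$ is the same as the multiplicative congruence $\lambda\equiv^*1\Mod{\fn}$. Hence (ii) and (iii) are equivalent.
\end{proof}

\begin{lemma}\label{primeform}
If a prime $p\nmid N$ splits as $p\OK=\fp\overline{\fp}$, then $\fp^{-1}=\fc_P$ for some $P\in\mathcal{Q}_N(d_K)$ with leading coefficient $p$.
\end{lemma}
\begin{proof}
As $\OK/\overline{\fp}=\Z/p\Z$, we have $\overline{\fp}=[\tau_K-k,\,p]$ for some $k\in\Z$. The integral form
\[
P=px^2+(b_K+2k)xy+\frac{\mathrm{N}_{K/\Q}(\tau_K-k)}{p}\,y^2
\]
has discriminant $d_K$, and is primitive because $p\nmid d_K$. Since $\omega_P=(\tau_K-k)/p$, we get $\fc_P=p^{-1}\overline{\fp}=\fp^{-1}$.
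\end{proof}

\begin{theorem}\label{bijection}
The map $\phi_N$ is a well-defined bijection.
\end{theorem}
\begin{proof}
It is well defined and injective by Lemma \ref{basis}. By Proposition \ref{CFT} with $E=K_\fn$, every ray class contains infinitely many ideals $\fp^{-1}$ as in Lemma \ref{primeform}. So it is surjective.
\end{proof}

\begin{remark}
The resulting group law is Dirichlet composition. By the proof above, any two classes have representatives $Q,\,Q'$ with coprime leading coefficients $a,\,a'$. Applying powers of $\smat{1&1\\0&1}\in\Gamma_1(N)$, we may give them the same middle coefficient $B$. Put
\[
Q''=aa'x^2+Bxy+\frac{B^2-d_K}{4aa'}\,y^2.
\]
Then $\fc_{Q''}$ contains $\fc_Q$ and $\fc_{Q'}$. So $\fc_{Q''}^{-1}$, of norm $aa'$, is divisible by the coprime ideals $\fc_Q^{-1}$ and $\fc_{Q'}^{-1}$, and therefore equals their product. Thus $[Q][Q']=[Q'']$.
\end{remark}

\section{A congruence for modular functions}

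The field $K$ plays no role in this section. Let $g_2$, $g_3$, $\Delta=g_2^3-27g_3^2$ and $j$ be the usual functions of a lattice $L$. For $z\in\mathbb{H}$ we abbreviate $\Delta([z,\,1])$ to $\Delta(z)$, and similarly for the others. With $q=e^{2\pi\mathrm{i}z}$ we have
\[
\Delta(\lambda L)=\lambda^{-12}\Delta(L)\neq0,\qquad
\Delta(z)=(2\pi)^{12}q\prod_{n\geq1}(1-q^n)^{24},\qquad
j(z)\in q^{-1}+\Z[[q]].
\]
For nonzero $(u,\,v)\in(\Z/N\Z)^2$, the Fricke function
\[
f_{(u,\,v)}(z)=\frac{g_2(z)g_3(z)}{\Delta(z)}\,\wp\left(\frac{uz+v}{N};\,[z,\,1]\right)
\]
is holomorphic on $\mathbb{H}$.

\begin{proposition}\label{field}
\begin{enumerate}
\item[\textup{(i)}] The field $\mathcal{F}_N$ is a finite Galois extension of $\Q(j)$, generated by the $f_{(u,\,v)}$. These functions have Fourier coefficients in $\Z[\zeta_N,\,1/(6N)]$.
\item[\textup{(ii)}] Its Galois group is $\mathrm{GL}_2(\Z/N\Z)/\{\pm I_2\}$, acting on the right by $f_{(u,\,v)}^\alpha=f_{(u,\,v)\alpha}$. A matrix $\gamma\in\SL$ acts by $h^\gamma=h\circ\gamma$, and $\smat{1&0\\0&d}$ acts on Fourier coefficients by $\zeta_N\mapsto\zeta_N^d$.
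\end{enumerate}
\end{proposition}
\begin{proof}
See \cite[Chapter 6, \S\S2--3]{Lang} or \cite[Theorem 6.6 and Proposition 6.9]{Shimura}. The denominators are read off from the expansions of $g_2$, $g_3$ and $\wp$ in \cite[Chapter 4, \S\S1--2]{Lang}.
\end{proof}

Let $R$ be the integral closure of $\Q[j]$ in $\mathcal{F}_N$. It is a Dedekind domain with fraction field $\mathcal{F}_N$, it is stable under the Galois group, and its elements are holomorphic on $\mathbb{H}$. It contains the Fricke functions, since all their conjugates are holomorphic on $\mathbb{H}$.

For a prime $p\nmid N$, let $A_p$ be the ring of algebraic numbers that are integral at every place above $p$. Given $h\in R$ and an integral matrix $M$ of determinant $p$, we define a holomorphic function on $\mathbb{H}$ by
\[
G_{h,\,M}(z)=p^{11}\,\frac{\Delta(z)}{\Delta(L_M(z))}\left(h^M(M^{-1}(z))-h(z)^p\right),
\]
where $L_M(z)$ is the lattice spanned by the entries of $M^{-1}\smat{z\\1}$.

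\begin{lemma}\label{integral}
Let $h\in R$. For all but finitely many primes $p$, and every integral matrix $M$ of determinant $p$, the function $G_{h,\,M}$ is integral over $A_p[j]$.
\end{lemma}
\begin{proof}
The ring $\bigcup_{m\geq1}\Z[\zeta_N,\,1/m]((q^{1/N}))$ is a field, because a leading coefficient becomes a unit when $m$ is enlarged. It contains $\mathcal{F}_N$ by Proposition \ref{field} (i). So we can fix $m$ such that the finitely many conjugates of $h$ have coefficients in $S=\Z[\zeta_N,\,1/m]$. Let $p\nmid mN$.

For $\gamma\in\SL$, Proposition \ref{field} (ii) and the homogeneity of $\Delta$ give
\[
G_{h,\,M}\circ\gamma=G_{h^\gamma,\,\gamma^{-1}M}
\qquad\textrm{and}\qquad
G_{h,\,M\gamma}=G_{h,\,M}.
\]
By column operations, each $G_{h,\,M}\circ\gamma$ is therefore one of the finitely many functions $G_{g,\,M'}$, where $g$ is a conjugate of $h$, and $M'$ is either $\smat{p&k\\0&1}$ with $0\leq k<p$ or $\smat{1&0\\0&p}$. In the two cases $G_{g,\,M'}(z)$ equals
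\[
p^{11}\,\frac{\Delta(z)}{\Delta\left(\frac{z-k}{p}\right)}\left(g^{M'}\left(\tfrac{z-k}{p}\right)-g(z)^p\right)
\qquad\textrm{and}\qquad
\frac{\Delta(z)}{\Delta(pz)}\cdot\frac{g^{M'}(pz)-g(z)^p}{p},
\]
respectively. Both lie in $A_p((q^{1/(Np)}))$. Indeed, the quotients of $\Delta$ have algebraic integer coefficients by the product formula, which settles the first case. In the second case write $g=\sum c_nq^{n/N}$. The automorphism $\zeta_N\mapsto\zeta_N^p$ induces the $p$th power map on $S/pS$, and so
\[
g^{M'}(pz)\equiv\sum c_n^pq^{pn/N}\equiv g(z)^p\Mod{pS((q^{1/N}))}.
\]

Now form $\prod_G(X-G)$, where $G$ runs over the distinct functions $G_{h,\,M}\circ\gamma$. Its coefficients are $\SL$-invariant, holomorphic on $\mathbb{H}$, and have Laurent expansions over $A_p$. Hence they are polynomials in $j$, and they belong to $A_p[j]$ because $j\in q^{-1}+\Z[[q]]$.
\end{proof}

\section{Extended form classes as Galois automorphisms}

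In this section, we shall prove Theorem \ref{main} (ii). For $Q\in\mathcal{Q}_N(d_K)$, put
\[
\sigma_Q=(\fc_Q^{-1},\,K_\fn/K).
\]
By Theorem \ref{bijection} and Proposition \ref{CFT} (i), the map $[Q]\mapsto\sigma_Q$ is an isomorphism of $\mathrm{C}_N(d_K)$ onto $\Gal(K_\fn/K)$. It remains to describe $\sigma_Q$ on special values.

Note that $j(\omega)$ is algebraic for $\omega\in K\cap\mathbb{H}$. Indeed, the $j$-invariants of elliptic curves with endomorphism ring larger than $\Z$ form a countable set stable under $\mathrm{Aut}(\mathbb{C})$, whereas a transcendental number has an uncountable orbit (cf. \cite[Theorem 10.23]{Cox}). Consequently $h(\omega)$ is algebraic for every $h\in R$.

\begin{lemma}\label{value}
For $h\in R$, the number $h^{M_Q}(\omega_Q)$ depends only on $[Q]$.
\end{lemma}
\begin{proof}
Let $[Q]=[Q']$, and take $\gamma$ and $\lambda$ as in Lemma \ref{basis} (ii). By (\ref{M}) and (\ref{change}),
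\[
(M_{Q'}\gamma-M_Q)\mat{\omega_Q\\1}=(\lambda-1)\mat{\tau_K\\1}.
\]
The entries on the right lie in $N\fc_Q$, so $M_{Q'}\gamma\equiv M_Q\Mod{N}$. Since $\omega_{Q'}=\gamma(\omega_Q)$, we get $h^{M_{Q'}}(\omega_{Q'})=h^{M_{Q'}\gamma}(\omega_Q)=h^{M_Q}(\omega_Q)$.
\end{proof}

\begin{proposition}\label{action}
Let $h\in R$ and $Q\in\mathcal{Q}_N(d_K)$. Every $\sigma\in\Gal(\overline{\Q}/K)$ extending $\sigma_Q$ satisfies
\[
h(\tau_K)^\sigma=h^{M_Q}(\omega_Q).
\]
\end{proposition}
\begin{proof}
Put
\[
\xi=h(\tau_K),\qquad\eta=h^{M_Q}(\omega_Q),\qquad\delta=\Delta(\OK)/\Delta(\fc_Q)\neq0,
\]
and suppose that $\eta\neq\xi^\sigma$. Let $E/K$ be a finite Galois extension containing $K_\fn$, $\xi$ and $\eta$. Proposition \ref{CFT} (ii), applied to $\sigma|_E$, gives infinitely many $p$, each with primes $\fP\,|\,\fp\,|\,p$. After discarding finitely many $p$, we may assume that $p\nmid aN$, where $a$ is the leading coefficient of $Q$, that Lemma \ref{integral} applies, that $\xi,\,j(\tau_K)\in A_p$, and that $\eta-\xi^\sigma$ is a unit of $A_p$.

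Write $\fp^{-1}=\fc_P$ as in Lemma \ref{primeform}. Then $\sigma_P=(\fp,\,K_\fn/K)=\sigma_Q$, and so $[P]=[Q]$. Hence $\fc_Q=\lambda\fc_P$ for some $\lambda\in K^*$, and $h^{M_P}(\omega_P)=\eta$ by Lemma \ref{value}. The matrix $M_P$ has determinant $p$, and (\ref{M}) shows that $M_P^{-1}(\tau_K)=\omega_P$ and $L_{M_P}(\tau_K)=\fc_P$. Evaluating at $\tau_K$ in Lemma \ref{integral}, we obtain
\begin{equation}\label{key}
\delta\,(p/\lambda)^{12}\,(\eta-\xi^p)=p\,G_{h,\,M_P}(\tau_K)\in pA_p.
\end{equation}
Here $p/\lambda$ is a unit at $\fP$, because it generates $\overline{\fp}\fc_Q^{-1}$, which is prime to $\fp$. So is $\eta-\xi^p$, because it is congruent to $\eta-\xi^\sigma$ modulo $\fP$. Thus (\ref{key}) shows that $\delta$ is algebraic and has positive valuation at some place above $p$. A nonzero algebraic number cannot have this property for infinitely many $p$. Therefore $\eta=\xi^\sigma$.
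\end{proof}

\begin{theorem}\label{Galois}
The values $h(\tau_K)$, for $h\in\mathcal{F}_N$ finite at $\tau_K$, generate $K_\fn$ over $K$. For every such $h$ and every $Q\in\mathcal{Q}_N(d_K)$, the function $h^{M_Q}$ is finite at $\omega_Q$, and
\begin{equation}\label{formula}
h(\tau_K)^{\sigma_Q}=h^{M_Q}(\omega_Q).
\end{equation}
Thus the isomorphism $[Q]\mapsto\sigma_Q$ is the map of Theorem \textup{\ref{main} (ii)}.
\end{theorem}
\begin{proof}
First, let $h\in R$. The principal form $Q_0$ has $\omega_{Q_0}=\tau_K$, $M_{Q_0}=I_2$ and $\sigma_{Q_0}=1$. So Proposition \ref{action} shows that $\Gal(\overline{\Q}/K_\fn)$ fixes $h(\tau_K)$. Hence $h(\tau_K)\in K_\fn$, and the same proposition gives (\ref{formula}).

Next, let $h\in\mathcal{F}_N$ be finite at $\tau_K$, and let $\mathfrak{m}$ be the prime ideal of functions in $R$ vanishing at $\tau_K$. Since $R$ is Dedekind, $R_\mathfrak{m}$ is a valuation ring of $\mathcal{F}_N$. It contains $h$, for otherwise $1/h\in\mathfrak{m}R_\mathfrak{m}$ would vanish at $\tau_K$. So $h=h_1/h_2$ with $h_1,\,h_2\in R$ and $h_2(\tau_K)\neq0$. Then $h(\tau_K)\in K_\fn$ and $h_2^{M_Q}(\omega_Q)=h_2(\tau_K)^{\sigma_Q}\neq0$, and (\ref{formula}) follows by division.

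Finally, suppose that $\sigma_Q$ fixes all these values. By Galois theory it suffices to show that $[Q]=[Q_0]$. Taking $h=j$ in (\ref{formula}) gives $j(\omega_Q)=j(\tau_K)$, so $\omega_Q=\gamma(\tau_K)$ for some $\gamma\in\SL$. If $N=1$, we are done. Otherwise let $(u,\,v)$ be the bottom row of $\gamma$, and take $h=f_{(0,\,1)}$, which is fixed by $M_Q$. We get
\[
f_{(0,\,1)}(\tau_K)=f_{(0,\,1)}(\omega_Q)=f_{(u,\,v)}(\tau_K).
\]
As $K\neq\Q(\sqrt{-1}),\,\Q(\sqrt{-3})$, we have $g_2(\tau_K)g_3(\tau_K)\neq0$. Hence $\wp(\,\cdot\,;\,\OK)$ takes the same value at $1/N$ and at $(u\tau_K+v)/N$, which forces $(u,\,v)\equiv\pm(0,\,1)\Mod{N}$. Thus $\gamma\in\pm\Gamma_1(N)$ and $[Q]=[Q_0]$.
\end{proof}

Theorems \ref{bijection} and \ref{Galois} together prove Theorem \ref{main}.

\begin{remark}
If one grants Shimura's reciprocity law, as \cite{EKS} does, then (\ref{M}) yields (\ref{formula}) in a few lines, again without ray class invariants. For a finite idele $s$ of $K$, define a matrix $\rho(s)$ over the finite adeles of $\Q$ by $\rho(s)\smat{\tau_K\\1}=s\smat{\tau_K\\1}$. The law (\cite[Theorem 6.31]{Shimura}) states that if $\rho(s)=\alpha\beta$ with $\alpha\in\mathrm{GL}_2(\widehat{\Z})$ and $\beta\in\mathrm{GL}_2^+(\Q)$, then the Artin symbol of $s^{-1}$ sends $h(\tau_K)$ to $h^\alpha(\beta(\tau_K))$. Choose $s$ with ideal $\fc_Q$ and with components $1$ above $N$. Then $\alpha=\rho(s)M_Q$ carries the basis $\smat{\omega_Q\\1}$ of $\fc_Q\otimes\widehat{\Z}$ to the basis $s\smat{\tau_K\\1}$. So $\alpha\in\mathrm{GL}_2(\widehat{\Z})$ and $\alpha\equiv M_Q\Mod{N}$, and we may take $\beta=M_Q^{-1}$. This is the computation of \cite[\S3]{EKS} carried out at the single point $\tau_K$ (compare \cite[\S6]{Stevenhagen}). It is not used in the proof above.
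\end{remark}

\end{document}
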